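\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\length}{length}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Gr}{\mathit{Gr}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

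\title{Intersections of irreducible components\\ of affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which irreducible components of a closed affine Deligne--Lusztig variety $X_{\preceq\mu}(b)$ for $\GL_n$ meet each other, in equal and in mixed characteristic. We do this for every $\mu$ if $b$ is basic, and for every $b$ if $\mu$ is minuscule. This includes all Rapoport--Zink spaces of $p$-divisible groups without additional structure. The minimal lattices on a component are exactly those which satisfy a system of linear inequalities, and two components meet if and only if they share a minimal lattice. For isoclinic $p$-divisible groups whose dimension divides their height we also show that each component is cut out by a single Schubert condition.
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field with uniformizer $z$ and residue field $\BF_q$. Let $L$ be the completion of its maximal unramified extension, with valuation ring $\CO$, residue field $k$ and Frobenius $\sigma$.

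We fix $b\in\GL_n(L)$ and consider the isocrystal $N=L^n$ with $\phi=b\sigma$. The points of the affine Grassmannian $\Gr$ are the $\CO$-lattices in $N$. For two lattices let $\inv(M,M')\in\BZ^n$ be the vector of elementary divisors and $[M:M']$ the sum of its entries. Thus $[M:M']=\length M/M'$ if $M'\subset M$. For two vectors we write $\lambda\preceq\lambda'$ if $\lambda$ lies in the convex hull $\conv(\lambda')$ of the permutations of $\lambda'$. The closed affine Deligne--Lusztig variety of $b$ and $\mu\in\BZ^n$ is
\[
X\;=\;X_{\preceq\mu}(b)\;=\;\{M\in\Gr:\ \inv(M,\phi M)\preceq\mu\}.
\]
We always assume that it is non-empty. The automorphism group $J$ of $(N,\phi)$ acts on it. If $F=\BF_q((z))$, then $X$ parametrizes local shtukas bounded by $\mu$ together with a quasi-isogeny to a fixed one. If $F=\BQ_p$ and $\mu=(1^d,0^{n-d})$, it is the perfection of the reduced Rapoport--Zink space of $p$-divisible groups of height $n$ and dimension $d$; see \cite{Zhu}.

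In Oort's foliation \cite{Oort04} the irreducible components of $X$ give the isogeny leaves. Hartl and Viehmann \cite[Theorem 6.5]{HV} showed that the closed Newton stratum in the deformation space of a local $G$-shtuka is, up to finite morphisms, the product of a central leaf and a completion of $X$. They deduced that $X$ is equidimensional, and Takaya \cite{Takaya} proved this in mixed characteristic. By now one also knows the $J$-orbits of irreducible components \cite{XZ,Nie,ZZ} and their stabilizers \cite{Nie,HZZ}.

It is much less clear how the components fit together. In the fully Hodge--Newton decomposable cases this is described by the Bruhat--Tits building of $J$; see \cite{VW,GH,GHN}, and \cite{Fox} for $\GL_4$. There are results for some further families, such as \cite{FI,Shimada1}. The stratification of Chen and Viehmann \cite{CV}, studied further in \cite{Shimada2}, is defined in general, but its closure relations are not understood. We know of no earlier criterion for two components to meet, even for $p$-divisible groups of general height and dimension. In this article we give such a criterion.

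To state it we need some notation. A \emph{frame} of $N$ is a decomposition $N=N_1\oplus\dots\oplus N_m$ into simple isocrystals, of dimensions $h_a$ and slopes $d_a/h_a$, together with vectors $e_{a,j}$ ($j\in\BZ$) spanning $N_a$ such that
\[
ze_{a,j}=e_{a,j+h_a},\qquad \phi e_{a,j}=e_{a,j+d_a}.
\]
For $t\in\BZ^m$ let $\Lambda(t)$ be the lattice spanned by the $e_{a,j}$ with $j\ge t_a$. A lattice is \emph{minimal} if it has this form for some frame. For $p$-divisible groups this is Oort's notion of minimality \cite{Oort05}. Any two minimal lattices can be written as $\Lambda=\Lambda(0)$ and $\Lambda'=\Lambda(t)$ in a common frame. If $b$ is basic, the vector $t$, put in increasing order, depends only on the two lattices, and we call it $\pos(\Lambda,\Lambda')$. It is their vector-valued distance in the building of $J$. We put $\lambda^*=(-\lambda_m,\dots,-\lambda_1)$.

\medskip
\noindent{\bf Theorem \ref{ThmBasic}.} {\it Let $b$ be basic and $\mu$ arbitrary. With each irreducible component $Z$ of $X_{\preceq\mu}(b)$ one can associate a minimal lattice $\Lambda_Z$ and an increasing vector $\lambda_Z\in\BZ^m$ with the following properties.
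\begin{enumerate}
\item If $N'\subset N$ is a sub-isocrystal with $i$ simple summands and $M\in Z$ is general, then $[\Lambda_Z\cap N':M\cap N']$ is the sum of the $i$ largest entries of $\lambda_Z$.
\item A minimal lattice $\Lambda'$ lies on $Z$ if and only if $\pos(\Lambda_Z,\Lambda')\preceq\lambda_Z$.
\item Two components $Z$ and $Z'$ meet if and only if
\[
\pos(\Lambda_Z,\Lambda_{Z'})\;\preceq\;\lambda_Z+\lambda_{Z'}^*,
\]
and then $Z\cap Z'$ contains a minimal lattice.
\end{enumerate}}

\medskip
By (a), the data entering the criterion are read off at the generic points of the components. For $p$-divisible groups they are completely explicit, and we can allow every Newton polygon. Let either $\mu=(1^d,0^{n-d})$ and $c_a=h_a-d_a$, or $\mu=(d,0,\dots,0)$ with $d\ge0$ and $c_a=h_a$. The irreducible components $Z_\Lambda$ of $X$ are then indexed by the minimal lattices $\Lambda$ (Lemma~\ref{LemComp}). For $I\subset[m]=\{1,\dots,m\}$ we put $t(I)=\sum_{a\in I}t_a$ and
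\[
\iota_{a,a'}=\min(d_ac_{a'},d_{a'}c_a),\qquad
\delta(I)=\sum_{a\in I}\frac{(c_a-1)(d_a-1)}2+\sum_{a,a'\in I,\;a<a'}\iota_{a,a'}.
\]

\noindent{\bf Theorem \ref{ThmCyclic}.} {\it Let $\mu=(1^d,0^{n-d})$ or $\mu=(d,0,\dots,0)$, and let $b$ be arbitrary. Fix a frame and $t\in\BZ^m$.
\begin{enumerate}
\item $\Lambda(t)$ lies on $Z_{\Lambda(0)}$ if and only if $t(I)\ge\delta(I)$ for all $I$, with equality for $I=[m]$.
\item $Z_{\Lambda(0)}$ and $Z_{\Lambda(t)}$ meet if and only if $|t(I)|\le\sum_{a\in I,\,a'\notin I}\iota_{a,a'}$ for all $I$, and then they share a minimal lattice.
\end{enumerate}}

\medskip
The third result describes all points of a component, and hence all intersections of any number of components. We state it here for minuscule $\mu$. Theorem~\ref{ThmEquations} also covers $\mu=(ns,0,\dots,0)$.

\medskip
\noindent{\bf Theorem.} {\it Let $n=(s+1)d$ with $s\ge1$, let $\mu=(1^d,0^{n-d})$, and let $b$ be basic. Then $Z_\Lambda$ is the set of all $M\in X$ with $[\Lambda:M]=s\binom d2$ and}
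\[
\length\,(M+\phi^{is}\Lambda)/\phi^{is}\Lambda\;\le\;s\tbinom{i+1}2\qquad(0\le i<d).
\]

In each theorem the inequalities are necessary by semicontinuity. The difficulty is to show that a given point lies in the closure of a given component, and not merely on some other component. In Section~\ref{SecOne} we do this for families of lattices which are obtained from one variable vector by applying fixed monomials in $z$ and $\phi$. Such a family can be degenerated one unit of length at a time, and an exchange argument for submodular functions steers the degeneration to the prescribed point. In Section~\ref{SecBasic} we show that for basic $b$ every component, whatever $\mu$ is, contains a family of this kind which is subject to the same inequalities as the whole component.

Several ingredients come from earlier work. The description of components by cyclic Dieudonn\'e modules is due to de Jong and Oort \cite{dJO} and Viehmann \cite{V08}. The use of the Lang map on parahoric orbits follows \cite{XZ,Nie}. Parametrizing Deligne--Lusztig spaces of Coxeter type by a vector and its Frobenius translates goes back to Drinfeld and Lusztig; see Chan and Ivanov \cite{CI}. For affine Springer fibers, polytopes like ours define the fundamental domains of Z.~Chen \cite{Chen}, and Boixeda Alvarez \cite{BA} determined the torus fixed points on the components of certain equivalued fibers in type $A$. The latter is the closest analog of Theorem~\ref{ThmBasic}(b) that we know.

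Our arguments are specific to $\GL_n$, and for non-basic $b$ they cover only the two families of coweights in Theorem~\ref{ThmCyclic}. Outside the cases of Theorem~\ref{ThmEquations} we decide whether an intersection is empty, but we do not describe it.

\section{Minimal lattices and polytopes}

We only use the Zariski topology on $k$-valued points. So it makes no difference that $\Gr$ is a perfect ind-scheme in mixed characteristic \cite{Zhu,BS}. A lattice $\Lambda$ is viewed as the limit of the affine spaces $\Lambda/z^e\Lambda$, and parahoric groups are treated likewise. The word \emph{general} refers to a suitable dense open subset, and \emph{increasing} means weakly increasing.

Fix a frame. For $I\subset[m]$ let $N_I=\bigoplus_{a\in I}N_a$, and let $p_I:N\to N_I$ be the projection. Let $\Pi_a\in J$ be the linear map which sends $e_{a,j}$ to $e_{a,j+1}$ and is the identity on the other summands. Then $\Pi_a\Lambda(t)=\Lambda(t+\epsilon_a)$, where $\epsilon_a$ is the $a$-th unit vector. The group $J$ acts transitively on the frames with a given sequence of slopes. It is a product of groups $\GL_{m_i}(D_i)$ for division algebras $D_i$, and the stabilizer of $\Lambda(0)$ is the product of the $\GL_{m_i}(\CO_{D_i})$. The existence of a common frame for two minimal lattices is therefore the Cartan decomposition of $J$.

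For a lattice $M$ and $I\subset[m]$ we set
\[
r_I(M)\;=\;[\Lambda(0)\cap N_I:M\cap N_I]\;=\;[\Lambda(0):M]-[p_{I^c}\Lambda(0):p_{I^c}M].
\]

\begin{lemma}\label{LemSemi}
The function $I\mapsto r_I(M)$ is submodular, that is $r_I+r_{I'}\ge r_{I\cup I'}+r_{I\cap I'}$. On $\Gr$ the function $r_{[m]}$ is locally constant, and each of the sets $\{r_I\le e\}$ is closed.
\end{lemma}

\begin{proof}
After multiplying $M$ by a power of $z$ we may assume that $M\subset\Lambda(0)$. Let $A_I$ be the image of $\Lambda(0)\cap N_I$ in $\Lambda(0)/M$. Then
\begin{equation}\label{EqA}
r_I(M)=\length A_I,\qquad A_I+A_{I'}=A_{I\cup I'},\qquad A_I\cap A_{I'}\supset A_{I\cap I'}.
\end{equation}
This gives submodularity. For the second assertion write $M=g\Lambda(0)$. Then $[p_I\Lambda(0):p_IM]$ is the least valuation of a maximal minor of $p_Ig$, and lower bounds on it are closed conditions.
\end{proof}

The \emph{base polytope} of an integer-valued submodular function $r$ with $r_\emptyset=0$ is
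\[
\Delta(r)=\{t\in\BR^m:\ t(I)\le r_I\text{ for all }I,\quad t([m])=r_{[m]}\}.
\]
We use the following results of Edmonds \cite{Edmonds}. Base polytopes are non-empty. One has $\Delta(r)+\Delta(r')=\Delta(r+r')$, and $-\Delta(r)$ is the base polytope of $I\mapsto r_{I^c}-r_{[m]}$. If two base polytopes meet, their intersection contains an integral point. Equivalently, each integral point of $\Delta(r)+\Delta(r')$ is a sum of integral points of the two summands. For increasing $\lambda\in\BZ^m$, the polytope $\conv(\lambda)$ is the base polytope for which $r_I$ is the sum of the $|I|$ largest entries of $\lambda$.

\begin{definition}
Let $Z\subset\Gr$ be an irreducible closed subvariety. Its \emph{polytope} $\Delta(Z)$ is the base polytope of $I\mapsto r_I(M)$ for general $M\in Z$. We call $Z$ \emph{full} with respect to the frame if $\Lambda(t)\in Z$ for all $t\in\Delta(Z)\cap\BZ^m$.
\end{definition}

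Shifting the index $j$ in some of the $N_a$ translates $\Delta(Z)$ and does not affect fullness.

\begin{lemma}\label{LemMeet}
Let $Z$ and $Z'$ be full with respect to the same frame.
\begin{enumerate}
\item For $t\in\BZ^m$ we have $\Lambda(t)\in Z$ if and only if $t\in\Delta(Z)$.
\item $Z$ meets $Z'$ if and only if $\Delta(Z)$ meets $\Delta(Z')$, and then $Z\cap Z'$ contains some $\Lambda(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{LemSemi} every $M\in Z$ satisfies $\Delta(\{M\})\subset\Delta(Z)$. As $\Delta(\{\Lambda(t)\})=\{t\}$, this proves (a). As $\Delta(\{M\})$ is never empty, it also shows that the polytopes meet if $Z$ and $Z'$ do. Conversely, if the polytopes meet, they have an integral point $t$ in common, and $\Lambda(t)\in Z\cap Z'$.
\end{proof}

\section{Lattices generated by one vector}\label{SecOne}

Let $\Fa$ be a finite set of monomials $z^i\phi^j$ with $i,j\in\BZ$. For $v\in N$ let $\Fa v$ be the $\CO$-module spanned by the $\alpha v$ with $\alpha\in\Fa$. Note that $\gamma(\Fa v)=\Fa(\gamma v)$ for $\gamma\in J$.

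Let $\Lambda$ be a minimal lattice, and assume that $\Fa v$ is a lattice for some $v\in\Lambda$. The index $[\Lambda:\Fa v]$ is the least valuation of a maximal minor of the generators, and it is bounded below for $v\in\Lambda$. Hence it takes its minimum on a dense open subset of $\Lambda$. Locally on this subset $n$ of the generators form a basis, so $v\mapsto\Fa v$ is a morphism to $\Gr$ there. We denote the closure of its image by $Y(\Fa,\Lambda)$. It is irreducible.

\begin{proposition}\label{PropFull}
The variety $Y(\Fa,\Lambda)$ is full with respect to every frame with $\Lambda(0)=\Lambda$.
\end{proposition}

\begin{proof}
Multiplying $\Fa$ by a power of $z$ we may assume that $\Fa v\subset\Lambda$ for all $v\in\Lambda$. For $l\in\BN^m$ and $v\in\Lambda$ put $M_v(l)=\Fa v+\Lambda(l)$. Let $Y(l)$ be the closure of the set of those $M_v(l)$ whose index in $\Lambda$ is as small as possible. As above, $Y(l)$ is irreducible, and the $M_v(l)$ for general $v$ are dense in it. If all $l_a$ are large, then $Y(l)=Y(\Fa,\Lambda)$. We show by induction on $\sum_a l_a$ that every $Y(l)$ is full. For $l=0$ we have $Y(l)=\{\Lambda\}$ and there is nothing to prove.

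Let $l\ne0$, put $S=\{a:l_a>0\}$, and let $t\in\Delta(Y(l))\cap\BZ^m$. Take a general $v\in\Lambda$, and let $A_I$ and $r_I$ be as in \eqref{EqA} for $M=M_v(l)$. For $a\in S$ the module $E_a=M_v(l-\epsilon_a)/M$ is generated by $e_{a,l_a-1}$. It has length at most one and lies in $A_{\{a\}}$. If $E_a=0$ for some $a\in S$, then $Y(l)=Y(l-\epsilon_a)$ and we are done. So assume that all these modules have length one.

For $a\in S$ we then have
\[
\Pi_aM_v(l-\epsilon_a)\;=\;M_{\Pi_av}(l),
\]
and the left hand side has the same index in $\Lambda$ as $M$. Since $\Pi_av\in\Lambda$, this lattice lies in $Y(l)$. Hence
\begin{equation}\label{EqShift}
\Pi_aY(l-\epsilon_a)\;\subset\;Y(l)\qquad\text{for all }a\in S.
\end{equation}

\noindent{\it Claim.} There is an $a\in S$ with $t-\epsilon_a\in\Delta(Y(l-\epsilon_a))$.

\smallskip
Call $I$ \emph{tight} if $t(I)=r_I$. For $a\notin S$ we have $t_a\le r_{\{a\}}=0$. So $t(S)\ge t([m])=r_{[m]}=r_S$, and $S$ is tight. Choose a minimal non-empty tight subset $I\subset S$, and any $a\in I$. The polytope of $Y(l-\epsilon_a)$ belongs to the function $r'$ with $r'_{I'}=r_{I'}-1$ if $E_a\subset A_{I'}$, and $r'_{I'}=r_{I'}$ otherwise. The condition on $(t-\epsilon_a)(I')$ is clearly satisfied if $a\in I'$ or if $I'$ is not tight. If $I'$ is tight and $a\notin I'$, then \eqref{EqA} gives
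\begin{align*}
t(I)+t(I')&=r_{I\cup I'}+\length(A_I\cap A_{I'})\\
&\ge r_{I\cup I'}+r_{I\cap I'}\;\ge\;t(I\cup I')+t(I\cap I').
\end{align*}
The outer terms agree, so both inequalities are equalities. Thus $I\cap I'$ is tight. It does not contain $a$, so it is empty by the minimality of $I$. It follows that $A_I\cap A_{I'}=0$. In particular $E_a\not\subset A_{I'}$, and $r'_{I'}=r_{I'}$. This proves the claim.

By induction $\Lambda(t-\epsilon_a)\in Y(l-\epsilon_a)$, and \eqref{EqShift} yields $\Lambda(t)\in Y(l)$.
\end{proof}

\section{Moduli of $p$-divisible groups and of effective local shtukas}

In this section $b$ is arbitrary, and $\mu=(1^d,0^{n-d})$ or $\mu=(d,0,\dots,0)$. We put $\psi=z\phi^{-1}$ in the first case and $\psi=z$ in the second. Then $\psi e_{a,j}=e_{a,j+c_a}$, and $X$ is the set of all lattices which are stable under $\phi$ and $\psi$. The integers $c_a,d_a\ge0$ are coprime.

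Let $\Fa=\{\phi^i\psi^j:0\le i,j\le n\}$. By Nakayama's lemma, $\Fa v$ is the smallest $\CO$-module which contains $v$ and is stable under $\phi$ and $\psi$. Every isocrystal over $k$ has a cyclic vector, so $\Fa v$ is a lattice for suitable $v$. For a minimal lattice $\Lambda$ we set
\[
Z_\Lambda\;=\;Y(\Fa,\Lambda)\;\subset\;X.
\]

We recall three general facts. First, $X$ is equidimensional of dimension $\langle\rho,\mu-\nu\rangle-\frac12(n-m)$, where $\nu$ is the Newton point of $b$ and $\rho$ is the half-sum of the positive roots. Second, the open subset on which $\inv(M,\phi M)=\mu$ is dense. For both see \cite[Corollary 6.8]{HV} and \cite{Takaya}, which build on \cite{GHKR,V06,Zhu}. Third, the number of $J$-orbits of irreducible components is a weight multiplicity in the representation of highest weight $\mu$ of the dual group \cite{Nie,ZZ}. Exterior and symmetric powers of the standard representation have no multiple weights. So in our situation $J$ acts transitively on the set of components.

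For $p$-divisible groups the following lemma is contained in \cite{dJO,V08}.

\begin{lemma}\label{LemComp}
For general $v\in\Lambda$ we have $[\Lambda:\Fa v]=\delta([m])=\dim X$. The map $\Lambda\mapsto Z_\Lambda$ is a bijection from the set of minimal lattices to the set of irreducible components of $X$.
\end{lemma}

\begin{proof}
Put $c=\sum_ac_a$, and note that $d=\sum_ad_a$. In both cases the dimension formula reads
\[
2\dim X\;=\;cd-\sum_{a<a'}|d_ac_{a'}-d_{a'}c_a|-c-d+m\;=\;2\delta([m]).
\]
For large $e$, the map $v\mapsto\Fa v$ is defined on an open subset of $\Lambda/z^e\Lambda$, and its fiber over a lattice $M$ in the image is open in $M/z^e\Lambda$. Hence $\dim Z_\Lambda=[\Lambda:\Fa v]$ for general $v$.

We show that this index is at least $\delta([m])$. Summands with $c_ad_a=0$ do not contribute to $\delta$, and projecting away from them does not increase the index. So we may assume that all $c_a$ and $d_a$ are positive. Choose a frame with $\Lambda(0)=\Lambda$, and put $l_a=\sum_{a'\in[m]}\iota_{a,a'}$. Consider the convex polygon from $(0,d)$ to $(c,0)$ with edge vectors $(c_a,-d_a)$. Its $a$-th edge lies on the line $id_a+jc_a=l_a$. So the region between the polygon and the axes has area $\frac12\sum_al_a$, and there are $c+d+m$ lattice points on its boundary. Let $\Sigma\subset\BN^2$ be the set of lattice points strictly below the polygon. Pick's formula gives
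\[
|\Sigma|\;=\;\tfrac12\Bigl(\sum_al_a+c+d-m\Bigr).
\]
If $(i,j)\in\BN^2\smallsetminus\Sigma$, then $\phi^i\psi^j\Lambda\subset\Lambda(l)$. Moreover $z\phi^i\psi^j$ is a monomial in $\phi$ and $\psi$ of larger degree. Therefore $(\Fa v+\Lambda(l))/\Lambda(l)$ has length at most $|\Sigma|$, and
\[
[\Lambda:\Fa v]\;\ge\;\sum_al_a-|\Sigma|\;=\;\delta([m]).
\]

As $\dim Z_\Lambda\le\dim X$, equality holds, and $Z_\Lambda$ is an irreducible component. Since $\gamma Z_\Lambda=Z_{\gamma\Lambda}$ for $\gamma\in J$, all components arise in this way. Finally, $\Lambda$ is the sum of all lattices in $Z_\Lambda$, which proves injectivity.
\end{proof}

\begin{theorem}\label{ThmCyclic}
Let $\mu=(1^d,0^{n-d})$ or $\mu=(d,0,\dots,0)$, and let $b$ be arbitrary. Fix a frame and $t\in\BZ^m$.
\begin{enumerate}
\item $\Lambda(t)$ lies on $Z_{\Lambda(0)}$ if and only if $t(I)\ge\delta(I)$ for all $I$, with equality for $I=[m]$.
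\item $Z_{\Lambda(0)}$ and $Z_{\Lambda(t)}$ meet if and only if $|t(I)|\le\sum_{a\in I,\,a'\notin I}\iota_{a,a'}$ for all $I$, and then they share a minimal lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $p_I(\Fa v)=\Fa(p_Iv)$. Lemma~\ref{LemComp}, applied to $N_I$, shows that this lattice has index $\delta(I)$ in $p_I\Lambda(0)$ for general $v\in\Lambda(0)$. So $\Delta=\Delta(Z_{\Lambda(0)})$ is the base polytope of $r_I=\delta([m])-\delta(I^c)$, and $\Delta(Z_{\Lambda(t)})=t+\Delta$. Both components are full by Proposition~\ref{PropFull}. Now Lemma~\ref{LemMeet} gives (a). It also shows that the components meet if and only if $t\in\Delta+(-\Delta)$, and that they then share a minimal lattice. This sum is the base polytope of the function
\[
I\;\longmapsto\;\delta([m])-\delta(I)-\delta(I^c)\;=\sum_{a\in I,\,a'\notin I}\iota_{a,a'}.\qedhere
\]
\end{proof}

\begin{example}
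For supersingular $p$-divisible groups of height $2g$ all $c_a$ and $d_a$ equal $1$, and minimal means superspecial. The superspecial points of $Z_\Lambda$ are the $\Lambda'$ with $\pos(\Lambda,\Lambda')\preceq(0,1,\dots,g-1)$. Two components $Z_\Lambda$ and $Z_{\Lambda'}$ meet if and only if $\pos(\Lambda,\Lambda')\preceq(1-g,3-g,\dots,g-1)$. For $g=2$ this is the configuration of projective lines described in \cite{Fox}.
\end{example}

\section{The basic case}\label{SecBasic}

From now on $b$ is basic, so all $N_a$ have the same dimension $h$ and the same slope $d_1/h$. Choose $\pi=z^i\phi^j$ with $ih+jd_1=1$. Then $\pi$ raises the second index of every frame vector by one.

Fix a frame and put $\Lambda=\Lambda(0)$. We call $j$ the \emph{level} of $e_{a,j}$. A lattice is \emph{monomial} if it is spanned by frame vectors. It then has a unique basis consisting of frame vectors, and by its basis vectors we mean these. The $n$ lines $Le_{a,j}$ are called the \emph{axes}. We use the following subgroups of $\GL(N)$.
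\begin{itemize}
\item $P$ is the stabilizer of all $\pi^j\Lambda$. Its reductive quotient is $\overline P=\prod_{j=0}^{h-1}\GL(\pi^j\Lambda/\pi^{j+1}\Lambda)=\GL_m(k)^h$.
\item $H=\GL_m(\CO)^h\subset P$ is the stabilizer of all the modules $\bigoplus_a\CO e_{a,j}$, and $B\subset H$ consists of the upper triangular matrices. We view $S_m^h$ as a subgroup of $H$.
\item For $0<i<m$ let $\omega_i=(0^i,1^{m-i})$. Then $P_i\subset P$ is the stabilizer of all $\pi^j\Lambda(\omega_i)$.
\item $Q$ is the stabilizer of all $N_{i+1}\oplus\dots\oplus N_m$. Its unipotent radical is $U$, and $U^-$ is the unipotent radical of the opposite parabolic.
\end{itemize}
The \emph{big cell} $(P\cap Q)(P\cap U^-)$ is open and dense in $P$. It consists of those $g$ for which, for all $i$ and $j$, the vectors $ge_{1,j},\dots,ge_{i,j},e_{i+1,j},\dots,e_{m,j}$ give a basis of $\pi^j\Lambda/\pi^{j+1}\Lambda$.

Conjugation by $\phi$ preserves $P$, $P_i$ and $U^-$. Let $\CL:P\to P$ be the Lang map $\CL(g)=g^{-1}\phi g\phi^{-1}$. It is surjective, and its fibers are the orbits of $\Gamma=P\cap J$ under left multiplication. For a lattice $M_0$ let $P_{M_0}$ be its stabilizer in $P$. This is the unit group of an order, so it is connected. The closed subset
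\[
\Omega\;=\;\{\xi\in P:\ \inv(M_0,\xi\phi M_0)\preceq\mu\}
\]
has the property that $gM_0\in X$ if and only if $\CL(g)\in\Omega$.

\begin{lemma}\label{LemLang}
Let $C$ be an irreducible component of $X\cap PM_0$, and let $\widetilde C=\{g\in P:gM_0\in C\}$. Then $\widetilde C$ is irreducible and closed, and $\Omega_C=\CL(\widetilde C)$ is an irreducible component of $\Omega$. We have $P_{M_0}\Omega_CP_{\phi M_0}=\Omega_C$, and $\CL^{-1}(\Omega_C)$ is the union of the finitely many sets $\gamma\widetilde C$ with $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We may divide $P$ by a principal congruence subgroup which fixes $M_0$ and $\phi M_0$. Then $\CL$ becomes the quotient map for the action of a finite quotient of $\Gamma$. Since $P_{M_0}$ is connected, $\widetilde C$ is an irreducible component of $\CL^{-1}(\Omega)$. Hence its image is an irreducible component of $\Omega$. The connected group $P_{M_0}\times P_{\phi M_0}$ acts on $\Omega$ and preserves each component.
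\end{proof}

The next lemma produces the families of Section~\ref{SecOne} inside $X$.

\begin{lemma}\label{LemVector}
Let $M_0$ be a monomial lattice which is fixed by $P\cap U^-$. Let $C$ be an irreducible component of $X\cap PM_0$ such that $\Omega_C$ is not contained in any $P_i$. Then there is an irreducible subset $\CK\subset\widetilde C$ such that $\Gamma\CK=\CK$, the general element of $\CK$ lies in the big cell, and the closure of $\CK M_0$ has the form $Y(\Fa,\Lambda)$.
\end{lemma}

\begin{proof}
{\it Step 1. A permutation matrix in $\Omega_C$.} The group $B$ fixes $M_0$ and $\phi M_0$, so $B\Omega_CB=\Omega_C$. Let $w\in S_m^h$ label the Bruhat cell of $\overline P$ which contains the image of the general element of $\Omega_C$. Then $\Omega_C$ contains an element $\kappa w$ with $\kappa$ in the kernel of $P\to\overline P$.

Order the basis of $M_0$ by increasing level. With respect to this basis, the upper triangular elements of $P$ fix $M_0$. By the Iwahori decomposition, $\kappa$ is the product of such an element and a lower triangular unipotent $\kappa'\in P$. Thus $\kappa'w\in\Omega_C$. Diagonal matrices with entries in $\CO^\times$ fix both $M_0$ and $\phi M_0$. So $u\kappa'u^{-1}w\in\Omega_C$ for $u=\operatorname{diag}([x],[x]^2,\dots,[x]^n)$, where $[x]$ is the Teichm\"uller lift of $x\in k^\times$. As $\Omega_C$ is closed, we may let $x$ tend to $0$ and obtain $w\in\Omega_C$.

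\smallskip
{\it Step 2. Passing to an $n$-cycle.} Let $w=s^{(1)}\cdots s^{(r)}$ be a reduced expression. Then $\Omega_C$ contains $BwB=Bs^{(1)}B\cdots Bs^{(r)}B$, and the closure of each $Bs^{(i)}B$ contains $1$. So $\Omega_C$ contains the product of every subword. Because $\Omega_C\not\subset P_i$, the transposition $(i,i+1)$ occurs in the expression in at least one of the $h$ factors. We keep exactly one such occurrence for each $i$, and obtain an element $w'\in\Omega_C$.

The map $w'\phi$ permutes the frame vectors and raises levels by $d_1$, which is prime to $h$. Its $h$-th power acts on the $m$ axes of a given level by a product of all $m-1$ simple transpositions in some order. Such a product is an $m$-cycle. Therefore $w'\phi$ permutes the $n$ axes cyclically.

\smallskip
{\it Step 3. Definition of $\CK$.} Let $f_{n-1}$ be a basis vector of $M_0$ of highest level, and define frame vectors $f_0,\dots,f_{n-2}$ by $w'\phi f_i=f_{i+1}$. By Step 2 the $f_i$ are a basis of $N$. Let $j$ be the level of $f_0$. For $v\in\Lambda$ define a linear map $g_v$ by
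\[
g_vf_i\;=\;\phi^i\pi^jv\qquad(0\le i<n).
\]
It maps each $\pi^e\Lambda$ into itself. So it lies in $P$ exactly if its determinant is a unit, which is an open condition on $v$. This condition is satisfied for some $v$. Indeed, any $g\in P$ with $\CL(g)=w'$ satisfies $gf_{i+1}=\phi gf_i$, so it is of the form $g_v$. Let $\CK$ be the set of all $g_v$ which lie in $P$. It is irreducible, and $\gamma g_v=g_{\gamma v}$ for $\gamma\in\Gamma$.

The basis of $M_0$ consists of vectors $z^{k_i}f_i$. Hence $g_vM_0=\Fa v$ for $\Fa=\{z^{k_i}\phi^i\pi^j:0\le i<n\}$. The index of this lattice is minimal exactly if $g_v\in P$. So the closure of $\CK M_0$ is $Y(\Fa,\Lambda)$.

\smallskip
{\it Step 4. Proof that $\CK\subset\widetilde C$.} Let $g\in\CK$ and $\eta=w'^{-1}\CL(g)\in P$. For $i<n-1$ we have
\[
\eta\,\phi f_i\;=\;w'^{-1}g^{-1}\phi gf_i\;=\;w'^{-1}f_{i+1}\;=\;\phi f_i.
\]
The remaining basis vector $\phi f_{n-1}$ of $\phi M_0$ has the highest level, say $e$. So $\eta\,\phi f_{n-1}\in\pi^e\Lambda\subset\phi M_0$. It follows that $\eta\in P_{\phi M_0}$, and hence that $\CL(g)\in\Omega_C$. By Lemma~\ref{LemLang} the irreducible set $\CK$ lies in some $\gamma\widetilde C$. As it is $\Gamma$-stable, it lies in $\widetilde C$.

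\smallskip
{\it Step 5. The big cell.} Every subspace of $\pi^j\Lambda/\pi^{j+1}\Lambda$ has a complement spanned by frame vectors, and $\Gamma$ contains all permutations of $N_1,\dots,N_m$. So each of the finitely many open conditions defining the big cell holds somewhere on $\CK$. Since $\CK$ is irreducible, its general element satisfies all of them.
\end{proof}

\begin{theorem}\label{ThmBasic}
Let $b$ be basic and $\mu$ arbitrary. With each irreducible component $Z$ of $X_{\preceq\mu}(b)$ one can associate a minimal lattice $\Lambda_Z$ and an increasing vector $\lambda_Z\in\BZ^m$ with the following properties.
\begin{enumerate}
\item If $N'\subset N$ is a sub-isocrystal with $i$ simple summands and $M\in Z$ is general, then $[\Lambda_Z\cap N':M\cap N']$ is the sum of the $i$ largest entries of $\lambda_Z$.
\item A minimal lattice $\Lambda'$ lies on $Z$ if and only if $\pos(\Lambda_Z,\Lambda')\preceq\lambda_Z$.
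\item Two components $Z$ and $Z'$ meet if and only if $\pos(\Lambda_Z,\Lambda_{Z'})\preceq\lambda_Z+\lambda_{Z'}^*$, and then $Z\cap Z'$ contains a minimal lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
We say that a pair consisting of a frame and a monomial lattice $M_0$ is \emph{adapted} to $Z$ if
\begin{itemize}
\item for $a<a'$, the level of each basis vector of $M_0$ in $N_a$ is at most the level of each basis vector in $N_{a'}$, and
\item $Z\cap(P\cap Q)M_0$ is dense in $Z$.
\end{itemize}
The first condition implies that $P\cap U^-$ fixes $M_0$, and that the integers $\lambda_a=r_{\{a\}}(M_0)$ are increasing.

\smallskip
{\it Step 1. Adapted pairs exist.} Start with any frame, and let $G_0=\prod_a\GL(N_a)$. Then $P\cap G_0$ is an Iwahori subgroup of $G_0$. Since $Z$ is bounded, the Iwasawa and Bruhat decompositions give a bounded subset $U_0\subset U$ such that $Z$ is covered by finitely many sets $U_0(P\cap G_0)M_0$ with $M_0$ monomial. One of them meets $Z$ in a dense subset. Now renumber the frame so that all levels in $N_a$ are raised by $ea$. This does not change $P\cap G_0$. For large $e$ we get $U_0\subset P$, and the condition on the levels holds as well.

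\smallskip
{\it Step 2. Choice of $\Lambda_Z$ and $\lambda_Z$.} Choose an adapted pair for which $\lambda_m-\lambda_1$ is as small as possible, and put $\Lambda_Z=\Lambda=\Lambda(0)$ and $\lambda_Z=\lambda$. The set $C=Z\cap PM_0$ is open and dense in $Z$, and it is an irreducible component of $X\cap PM_0$. We claim that $\Omega_C$ is not contained in any $P_i$.

Assume that $\Omega_C\subset P_i$. Then $P_{M_0}\subset P_i$ by Lemma~\ref{LemLang}. If two basis vectors of $M_0$ in $N_i$ and $N_{i+1}$ had the same level, their transposition would lie in $P_{M_0}$ but not in $P_i$. So the levels in $N_1,\dots,N_i$ are strictly smaller than those in $N_{i+1},\dots,N_m$.

By Lang's theorem $\CL^{-1}(P_i)=\Gamma P_i$. Hence $\widetilde C\subset\gamma P_i$ for some $\gamma\in\Gamma$. This coset is determined by the $\BF_{q^h}$-rational subspace of $\Lambda/\pi\Lambda$ spanned by $\gamma e_{1,0},\dots,\gamma e_{i,0}$. As $\widetilde C$ meets $Q$, this subspace is complementary to the span of $e_{i+1,0},\dots,e_{m,0}$. We can therefore choose $\gamma\in\Gamma\cap U$. Translating the frame and $M_0$ by $\gamma$ does not change $P$, $Q$, $\lambda$ or $(P\cap Q)M_0$. After doing so we have $\widetilde C\subset P_i$. Thus $Z\cap(P_i\cap Q)M_0$ is dense in $Z$.

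Now lower all levels in $N_{i+1},\dots,N_m$ by one. This replaces $\Lambda$ by $\Lambda(\omega_i)$, and $P$ by a group containing $P_i$. The new pair is again adapted, and $\lambda_m-\lambda_1$ has dropped by one. This contradiction proves the claim.

Lemma~\ref{LemVector} now gives a $\Gamma$-stable subvariety $Y=Y(\Fa,\Lambda)\subset Z$ whose general point lies in $(P\cap Q)M_0$.

\smallskip
{\it Step 3. Comparison of the polytopes.} Let $I=\{i+1,\dots,m\}$. On $(P\cap Q)M_0$ the function $r_I$ is constant, with value $\lambda_{i+1}+\dots+\lambda_m$. So this is its general value on $Y$. As $(P\cap Q)M_0$ is the image of the big cell, it is also the general value on $\overline{PM_0}$. Both varieties are stable under $\Gamma$. This group acts transitively on the frames with $\Lambda(0)=\Lambda$, which include all reorderings of the given one. Hence in every such frame both varieties have the polytope $\conv(\lambda)$. From $Y\subset Z\subset\overline{PM_0}$ we conclude that
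\[
\Delta(Y)\;=\;\Delta(Z)\;=\;\conv(\lambda).
\]
By Proposition~\ref{PropFull} the variety $Y$ is full with respect to each of these frames. Therefore so is $Z$.

\smallskip
{\it Step 4. Conclusion.} By the Iwasawa decomposition of $J$, every sub-isocrystal has the form $N_I$ for a frame with $\Lambda(0)=\Lambda_Z$. This gives (a). For (b) choose such a frame with $\Lambda'=\Lambda(t)$, and use Lemma~\ref{LemMeet}(a). For (c) choose it with $\Lambda_{Z'}=\Lambda(t)$. Then $Z$ and $Z'$ are both full, with polytopes $\conv(\lambda_Z)$ and $t+\conv(\lambda_{Z'})$. These meet if and only if $t$ lies in $\conv(\lambda_Z)+\conv(\lambda_{Z'}^*)=\conv(\lambda_Z+\lambda_{Z'}^*)$. So (c) follows from Lemma~\ref{LemMeet}(b).
\end{proof}

Note that (a) determines the pair $(\Lambda_Z,\lambda_Z)$ up to replacing it by $(\pi^j\Lambda_Z,\lambda_Z-(j,\dots,j))$. To see this, compute $\Delta(Z)$ in a common frame for two candidate lattices and compare barycenters.

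\section{Equations for the irreducible components}

Let $s\ge1$. We keep the assumption that $b$ is basic, and consider the two cases
\begin{itemize}
\item[(i)] $n=(s+1)m$ and $\mu=(1^m,0^{n-m})$, where $h=s+1$ and we take $\pi=\phi$;
\item[(ii)] $n=m$ and $\mu=(ms,0,\dots,0)$, where $h=1$ and we take $\pi=z$.
\end{itemize}
In both cases the two operators $\phi$ and $\psi$ are, in some order, $\pi$ and $\pi^s\tau$. Here $\tau$ is a $\sigma^{\pm h}$-linear monomial in $z$ and $\phi$ which fixes all frame vectors.

Let $\Lambda$ be minimal and $M\in X$. Let $V_j\subset\Lambda/\pi\Lambda$ be the image of $\Lambda\cap\pi^{-j}M$. Then
\begin{equation}\label{EqV}
V_j\subset V_{j+1}\qquad\text{and}\qquad\tau V_j\subset V_{j+s}.
\end{equation}
We define $\pos(\Lambda,M)$ as the increasing vector $\lambda\in\BZ^m$ with $\dim V_j=\#\{a:\lambda_a\le j\}$ for all $j$. For minimal $M$ this agrees with the earlier definition. The numbers $\dim V_j$ determine the $P$-orbit of $M$. So in any frame with $\Lambda(0)=\Lambda$ we have
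\[
X^\lambda_\Lambda\;:=\;\{M\in X:\pos(\Lambda,M)=\lambda\}\;=\;X\cap P\Lambda(\lambda).
\]
We call an increasing vector $\lambda$ \emph{narrow} if $\lambda_{i+1}-\lambda_i\le s$ for all $i$, and we put $\lambda^{\max}=(0,s,2s,\dots,(m-1)s)$.

\begin{lemma}\label{LemMove}
Let $\lambda$ be narrow. Then the stabilizer of $\Lambda$ in $J$ acts transitively on the irreducible components of $X^\lambda_\Lambda$. If $\Lambda'$ is a minimal lattice with $\pos(\Lambda',\Lambda)=\omega_i$, then $X_\Lambda^\lambda$ lies in the closure of $X_{\Lambda'}^{\lambda+\omega_i}$.
\end{lemma}

\begin{proof}
Choose a frame with $\Lambda=\Lambda(0)$ and, for the second assertion, $\Lambda'=\Lambda(-\omega_i)$. The monomial lattice $M_0=\Lambda(\lambda)$ is fixed by $P\cap U^-$ and by $P\cap\prod_a\GL(N_a)$. We show that $\Omega$ is irreducible and not contained in any $P_a$.

In case (ii) we have $\Omega=P\cap z^{-s}\operatorname{End}(M_0)$. This is open in a lattice of $\operatorname{End}(N)$, hence irreducible. As $\lambda$ is narrow, it contains all simple transpositions.

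In case (i) we claim that $\Omega=P_{M_0}P_{\phi M_0}$. The inclusion $\supset$ is clear. If $\xi\in\Omega$, then $zM_0\subset\xi\phi M_0\subset M_0$. The image of $P_{M_0}$ in $\GL(M_0/zM_0)$ contains a Borel subgroup containing the diagonal torus. So after multiplying $\xi$ on the left by an element of $P_{M_0}$, the lattice $\xi\phi M_0$ is monomial. It arises from $M_0$ by multiplying $k_j$ of the basis vectors of level $j$ by $z$, for certain $k_j$. This changes the number of basis vectors of level $j$ by $k_{j-h}-k_j$. That number depends only on the $P$-orbit, so the $k_j$ are the same as for $\phi M_0$. Since $P_{M_0}$ contains all permutations of basis vectors of equal level, the claim follows. Moreover, for $j=\lambda_{a+1}$ both $e_{a,j}$ and $e_{a+1,j}$ are basis vectors of $M_0$, because $\lambda$ is narrow. Their transposition lies in $\Omega$ but not in $P_a$.

The first assertion now follows from Lemma~\ref{LemLang}. By Lemma~\ref{LemVector} every component of $X_\Lambda^\lambda$ meets the open subset $(P\cap Q)M_0=(P\cap U)M_0$ of $PM_0$. The group $P\cap U$ stabilizes all $\pi^j\Lambda'$. So the points $M\in X$ in this open subset satisfy $\pos(\Lambda',M)=\pos(\Lambda',M_0)=\lambda+\omega_i$.
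\end{proof}

\begin{theorem}\label{ThmEquations}
In the cases {\rm(i)} and {\rm(ii)}, the following are equivalent for $M\in X$ and a minimal lattice $\Lambda$.
\begin{enumerate}
\item $M$ lies on the irreducible component $Z_\Lambda$.
\item $[\Lambda:M]=s\binom m2$, and $\length\,(M+\pi^{is}\Lambda)/\pi^{is}\Lambda\le s\binom{i+1}2$ for $0\le i<m$.
\item $\pos(\Lambda,M)\preceq\lambda^{\max}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda=\pos(\Lambda,M)$. Then $[\Lambda:M]=\sum_a\lambda_a$, and $(M+\pi^j\Lambda)/\pi^j\Lambda$ has length $f_\lambda(j)=\sum_a\max(j-\lambda_a,0)$. For vectors with the same sum, $\lambda\preceq\lambda^{\max}$ is equivalent to $f_\lambda\le f_{\lambda^{\max}}$. The function $f_\lambda$ is convex with slopes between $0$ and $m$, so it suffices to check this at the break points of $f_{\lambda^{\max}}$. Thus (b) and (c) are equivalent.

Condition (b) is closed. It holds for $M=\Fa v$ with $v\in\Lambda$ general, by Lemma~\ref{LemComp} and because exactly $s\binom{i+1}2$ monomials in $\pi$ and $\pi^s\tau$ raise the level by less than $is$. Hence (a) implies (b). We prove in three steps that (c) implies (a).

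\smallskip
{\it Step 1. We have $X_\Lambda^{\lambda^{\max}}\subset Z_\Lambda$.} By what we have just seen, $Z_\Lambda\cap X_\Lambda^{\lambda^{\max}}$ is open in $Z_\Lambda$. It contains $\Lambda(\lambda^{\max})$ by Theorem~\ref{ThmCyclic}(a). So it is an irreducible component of $X_\Lambda^{\lambda^{\max}}$. It is stable under the stabilizer of $\Lambda$ in $J$, and by Lemma~\ref{LemMove} it is the only component.

\smallskip
{\it Step 2. If $\lambda'$ is narrow and $\pos(\Lambda,\Lambda')\preceq\lambda^{\max}-\lambda'$, then $X_{\Lambda'}^{\lambda'}\subset Z_\Lambda$.} The vector $\kappa=\lambda^{\max}-\lambda'$ is increasing, and we use induction on $\kappa_m-\kappa_1$. If $\kappa$ is constant, then $\Lambda'=\pi^{\kappa_1}\Lambda$ and we are in the situation of Step 1. Otherwise choose $i$ with $\kappa_i<\kappa_{i+1}$, and a frame with $\Lambda=\Lambda(0)$ and $\Lambda'=\Lambda(t)$. Then $t\in\conv(\kappa-\omega_i)+\conv(\omega_i)$. By Edmonds' theorem there is an integral $t'\preceq\kappa-\omega_i$ such that $t-t'$ is a permutation of $\omega_i$. Lemma~\ref{LemMove} shows that $X_{\Lambda'}^{\lambda'}$ lies in the closure of $X_{\Lambda(t')}^{\lambda'+\omega_i}$. As $\lambda'+\omega_i$ is still narrow, the induction hypothesis applies to this set.

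\smallskip
{\it Step 3. Reduction to the narrow case.} Let $M$ satisfy (c). Suppose that $\lambda_{i+1}-\lambda_i>s$ for some $i$. Then $V=V_{\lambda_i}=V_{\lambda_i+s}$ has dimension $i$, and it is $\tau$-stable by \eqref{EqV}. So in a suitable frame its preimage in $\Lambda$ is $\Lambda_1=\Lambda(\omega_i)$. The $j$-th subspace associated with $(\Lambda_1,M)$ has dimension
\begin{multline*}
\dim(V_j\cap V)+\dim V_{j+1}/(V_{j+1}\cap V)\\
=\#\{a\le i:\lambda_a\le j\}+\#\{a>i:\lambda_a\le j+1\}.
\end{multline*}
This means that $\pos(\Lambda_1,M)=\lambda-\omega_i$. After finitely many such steps we reach a minimal lattice $\Lambda'$ for which $\lambda'=\pos(\Lambda',M)$ is narrow. The triangle inequality for elementary divisors and (c) give
\[
\pos(\Lambda,\Lambda')\;\preceq\;\lambda-\lambda'\;\preceq\;\lambda^{\max}-\lambda'.
\]
For the second inequality we use that all vectors involved are increasing, so that $\preceq$ is given by comparing partial sums. By Step 2 we have $M\in X_{\Lambda'}^{\lambda'}\subset Z_\Lambda$.
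\end{proof}

\end{document}
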